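\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bc}{\mathbf c}
\newcommand{\bH}{\mathbf H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}

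\title[No blow-up by additive noise for cubic NLS]
{Suppression of blow-up by additive noise for cubic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that additive noise can prevent blow-up for the cubic nonlinear
Schr\"odinger equation on $\T^d$, $d\ge2$. Given a ball of initial data in
$H^s$, $s>d/2$, and a time $T$, we construct a spatially homogeneous Wiener
process on finitely many Fourier modes for which each solution starting in the
ball exists up to time $T$ with probability arbitrarily close to one. If the
covariance may change at integer times, the solutions are global with high
probability. The result applies to the focusing equation in the mass-critical,
intercritical, energy-critical and energy-supercritical cases, and to the
supercritical defocusing equation.
\end{abstract}
\maketitle

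\section{Introduction}

The effect of noise on the singularities of nonlinear Schr\"odinger equations
(NLS) has been studied for more than twenty years. De Bouard and Debussche
\cite{dBD02} showed that a nondegenerate, spatially smooth additive noise
\emph{creates} blow-up: solutions of the focusing supercritical equation on
$\R^d$ explode before any given time with positive probability. In the opposite
direction, several multiplicative noises are known to \emph{prevent} blow-up
(cf.\ e.g.\ \cite{BRZ17,BFMZ24,DT11}). They do so through a damping contained
in the It\^o correction or through a change of the dispersion. An additive
noise has neither feature, and on average it increases the mass. Whether it can
nevertheless prevent the blow-up of large solutions has, to our knowledge, been
an open question. The aim of this work is to answer it positively for the cubic
equation on the torus.

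More precisely, we consider
\begin{equation}\label{eq:nls}
 du=i\big(\Delta u+\kappa|u|^2u\big)\,dt+dW_t,\qquad u(0)=u_0,
\end{equation}
on $\T^d=\R^d/2\pi\Z^d$, where $d\ge2$ and $\kappa=1$ (focusing) or
$\kappa=-1$ (defocusing). The noise is
\begin{equation}\label{eq:noise}
 W_t(x)=\sigma\sum_{k\in K}\beta_k(t)e^{ik\cdot x},
\end{equation}
with a finite set $K\subset\Z^d$, a constant $\sigma>0$ and independent complex
Brownian motions $\beta_k$. It is thus white in time, smooth in space and
invariant in law under translations. Our first result concerns arbitrarily long
finite time intervals.

\begin{thm*}[Theorem \ref{thm:main} below]
Let $s>d/2$ and $R,T,\ve>0$. There are $K$ and $\sigma$ such that, for every
$u_0$ with $\|u_0\|_{H^s}\le R$, the solution to \eqref{eq:nls} exists in $H^s$
on $[0,T]$ with probability at least $1-\ve$. The set $K$ can be placed at
arbitrarily high frequencies without changing $\sigma$ or $|K|$.
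\end{thm*}

Iterating this statement gives the second result.

\begin{thm*}[Corollary \ref{cor:global} below]
Let $s>d/2$ and $R,\ve>0$. There is an additive noise, which has the form
\eqref{eq:noise} on each interval $[j,j+1)$, such that for every $u_0$ with
$\|u_0\|_{H^s}\le R$ the solution to \eqref{eq:nls} is global with probability
at least $1-\ve$.
\end{thm*}

The proof has two steps. We choose a finite set $\Lambda$ of frequencies which
carries all but a small tail of the initial data. To each $\ell\in\Lambda$ we
attach a large rectangle in $\Z^d$ with one vertex at $\ell$, and we let the
noise act on two of its other vertices. In the first step the rectangles are
sent to infinity in generic directions. This leads to a resonant system, in
which the equation for the original modes is coupled to three further
amplitudes for each $\ell\in\Lambda$. In the second step we let
$\sigma\to\infty$ in that system. The two forced amplitudes then make mass
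oscillate, at a random frequency of order $\sigma^2$, between $\ell$ and the
fourth vertex of its rectangle. Different rectangles have different
frequencies, so that all nontrivial cubic interactions among the modes in
$\Lambda$ average out. The tail is then no longer fed and stays small.

The order of the two limits is essential. The forced modes have large
amplitude, and large plane waves of the focusing equation are strongly
unstable. In the resonant system their unstable sidebands are not excited at
all. For fixed $\sigma$ the instability therefore only multiplies the
approximation error by a fixed factor, while this error tends to zero as the
rectangles move away.

\subsection*{Literature}
Blow-up caused by noise is proved in \cite{dBD02} for additive and in
\cite{dBD05} for conservative multiplicative noise; see also \cite{FW26}, and
\cite{DDM02,MRY20} for numerical studies. For additive noise, Millet and
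Roudenko \cite{MR25,MR26} bound the existence time of solutions starting below
the ground state threshold, and they prove blow-up with positive probability
for other data when the noise is small.

The closest positive results all require multiplicative noise. Barbu, R\"ockner
and Zhang \cite{BRZ17} show that a large linear non-conservative noise prevents
blow-up with high probability, on bounded time intervals in general and for all
times if the noise is constant in space. Brze\'zniak, Ferrario, Maurelli and
Zanella \cite{BFMZ24} obtain almost sure global existence in $H^s(\T^d)$,
$s>d/2$, for a superlinear noise. White noise dispersion is treated in
\cite{DT11}. Outside of dispersive equations, high-frequency transport noise
delays blow-up in parabolic and fluid models \cite{FL21,FGL21,A26}. The form of
our statement, with a noise depending on a ball of data and on an error
probability, is that of Flandoli and Luo \cite{FL21}. For the Navier--Stokes
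equations, an additive-type noise combined with a small multiplicative one is
considered in \cite{C26}. In finite dimensions, additive noise is known to
stabilize certain explosive vector fields \cite{AKM12}.

Several of our tools are classical. Rectangles in generic position were used by
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT10} to transfer energy
to high frequencies, and Sarychev \cite{S12} used resonances to control the
cubic equation by a source term. The passage to a resonant system in the Wiener
algebra follows Carles, Dumas and Sparber \cite{CDS10} and Carles and Faou
\cite{CF12}. For resonant averaging with noise see Kuksin and Maiocchi
\cite{KM13}. The splitting of a frequency by a strong resonant coupling is
known in physics as the Autler--Townes effect \cite{AT55}. No theorem from
these works is needed in our proofs.

\subsection*{Overview}
Section \ref{sec:frame} fixes the notation and the notion of solution. In
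Section \ref{sec:rect} we construct the rectangles and derive the resonant
system. Its fast oscillations for large $\sigma$ are studied in Section
\ref{sec:osc}. The main results are proved in Section \ref{sec:main} and
compared with the deterministic equation in Section \ref{sec:ex}. Appendix
\ref{app} contains an elementary lemma on integral equations.

\section{Main framework}\label{sec:frame}

Throughout, $d\ge2$, $s>d/2$ and $\kappa\in\{1,-1\}$ are fixed. We set
$e_k(x)=e^{ik\cdot x}$ and, for $u=\sum_{k\in\Z^d}\hat u_ke_k$,
\[
 \|u\|_{H^s}^2=\sum_k(1+|k|^2)^s|\hat u_k|^2,\qquad \|u\|_{\A}=\sum_k|\hat u_k|.
\]
The space $\A$ is the Wiener algebra. Closed balls of $H^s$ are compact subsets
of $\A$, and $e^{it\Delta}$ is an isometry of both spaces. Young's convolution
inequality gives
\begin{equation}\label{eq:tame}
 \||u|^2u\|_{H^s}\le C_s\|u\|_{\A}^2\|u\|_{H^s}.
\end{equation}

A complex Brownian motion is a process whose real and imaginary parts are
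independent standard Brownian motions. We work on a filtered probability space
satisfying the usual conditions. We repeatedly use the following consequence of
L\'evy's characterization.
\begin{enumerate}
\item[$(R)$] If $\beta_1,\dots,\beta_m$ are independent complex Brownian motions
and $\theta_1,\dots,\theta_m$ are real, continuous and adapted, then the
processes $\int_0^\cdot e^{i\theta_j}d\beta_j$ are again independent complex
Brownian motions.
\end{enumerate}

\begin{defn}
Let $u_0\in H^s$ and $z(t)=\int_0^te^{i(t-r)\Delta}dW_r$. The solution to
\eqref{eq:nls} is the maximal continuous $H^s$-valued process $u$, defined on
$[0,\tau(u_0))$, such that
\[
 u(t)=e^{it\Delta}u_0+i\kappa\int_0^te^{i(t-r)\Delta}\big(|u|^2u\big)(r)\,dr+z(t).
\]
\end{defn}

Lemma \ref{lem:app}, applied pathwise to $e^{-it\Delta}u(t)$, gives existence
and uniqueness in $H^s$ and also in $\A$. The solution is a measurable function
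of $u_0$ and of the path of $z$, so its law does not depend on the realization
of the Brownian motions. By \eqref{eq:tame} and Gronwall's lemma,
\begin{equation}\label{eq:persist}
 \|u(t)\|_{H^s}\le\Big(\|u_0\|_{H^s}+\sup_{r\le t}\|z(r)\|_{H^s}\Big)
 \exp\Big(C_s\int_0^t\|u(r)\|_{\A}^2\,dr\Big).
\end{equation}
Hence the lifespans in $H^s$ and in $\A$ coincide, and it suffices to bound
$\|u\|_{\A}$.

\section{Resonant rectangles and the high-frequency limit}\label{sec:rect}

Let $\Lambda\subset\Z^d$ be finite and nonempty. In order to have rectangles in
generic position, we first treat their sides as indeterminates. For each
$\ell\in\Lambda$ let $\sx_\ell,\sy_\ell$ be vectors of $d$ indeterminates each.
Let $G$ be the countable additive group of $d$-tuples of polynomials with
integer coefficients in all these indeterminates. It contains $\Z^d$ as the
subgroup of constants. Define
\begin{gather*}
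 \xi_\ell=\sx_\ell,\qquad
 \zeta_\ell=|\sx_\ell|^2\sy_\ell-(\sx_\ell\cdot\sy_\ell)\,\sx_\ell,\\
 \bq_\ell=\ell+\xi_\ell,\qquad \bc_\ell=\ell+\zeta_\ell,\qquad
 \bp_\ell=\ell+\xi_\ell+\zeta_\ell .
\end{gather*}
Since $\xi_\ell\cdot\zeta_\ell=0$, the points $\ell,\bq_\ell,\bp_\ell,\bc_\ell$
are the consecutive vertices of a rectangle. We set
\[
 \cP=\{\bp_\ell,\bq_\ell:\ell\in\Lambda\},\qquad
 S=\Z^d\cup\cP\cup\{\bc_\ell:\ell\in\Lambda\}.
\]
The noise will act on $\cP$. For $n_1,n_2,n_3\in G$ and $n=n_1-n_2+n_3$ let
\[
 \Omega(n_1,n_2,n_3)=|n|^2-|n_1|^2+|n_2|^2-|n_3|^2=2(n_1-n_2)\cdot(n_3-n_2).
\]
We call the triple \emph{resonant} if this polynomial is constant, not
necessarily zero.

\begin{lem}[Classification of resonances]\label{lem:res}
A triple $(n_1,n_2,n_3)\in S^3$ is resonant if and only if one of the following
holds:
\begin{enumerate}
\item[$(i)$] $n_2\in\{n_1,n_3\}$;
\item[$(ii)$] $n_1,n_2,n_3\in\Z^d$;
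\item[$(iii)$] $n_2$ is a vertex of one of the rectangles, and $n_1,n_3$ are its
two neighbors in that rectangle.
\end{enumerate}
In all cases $n_1-n_2+n_3\in S$, and $\Omega=0$ in the cases $(i)$ and $(iii)$.
\end{lem}

\begin{proof}
Only the necessity requires a proof. We say that $h\in G$ is \emph{of type
$\ell$} if $h=j\xi_\ell+m\zeta_\ell$ with $(j,m)\in\Z^2\setminus\{0\}$. Then
\begin{equation}\label{eq:gen1}
 e\cdot h\ne0\qquad\text{for all }e\in\R^d\setminus\{0\}.
\end{equation}
Indeed, $e\cdot\xi_\ell$ and $e\cdot\zeta_\ell$ are homogeneous of degrees one
and three. The first is clearly nonzero. The second takes the value
$|\sx_\ell|^2|e|^2$ for $\sx_\ell\perp e$ and $\sy_\ell=e$, and it is nonzero
because $d\ge2$. Giving numerical values to one of the two groups of
indeterminates, we deduce from \eqref{eq:gen1} that
\begin{equation}\label{eq:gen2}
 h\cdot h'\ne0\qquad\text{if $h,h'$ are of different types.}
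\end{equation}

Consider a resonant triple for which $(i)$ and $(ii)$ fail. Write
$n_j=n_j^0+h_j$, where $n_j^0\in\Z^d$ is the constant term. Either $h_j=0$, or
$h_j\in\{\xi_\ell,\zeta_\ell,\xi_\ell+\zeta_\ell\}$ and $n_j^0=\ell$ for some
$\ell$. Put
\[
 U^0=n_1^0-n_2^0,\quad V^0=n_3^0-n_2^0,\quad U=h_1-h_2,\quad V=h_3-h_2 .
\]
The polynomials $U,V$ are odd. Separating the even and the odd part of $\Omega$
gives
\begin{equation}\label{eq:evenodd}
 U\cdot V=0,\qquad U^0\cdot V+U\cdot V^0=0 .
\end{equation}
Suppose that $U=0$. As $n_1\ne n_2$, we then have $h_1=h_2=0$ and $U^0\ne0$.
Moreover $V=h_3\ne0$, since $(ii)$ fails. The second identity in
\eqref{eq:evenodd} now contradicts \eqref{eq:gen1}. Thus $U\ne0$, and by
symmetry $V\ne0$.

Next we show that all nonzero $h_j$ are of the same type. If $h_2=0$, then
$h_1\cdot h_3=0$ and the claim follows from \eqref{eq:gen2}. Let $h_2$ be of
type $\ell$. If neither $h_1$ nor $h_3$ were of type $\ell$, then setting all
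indeterminates other than $\sx_\ell,\sy_\ell$ to zero in $U\cdot V=0$ would give
$|h_2|^2=0$. So we may assume that $h_3$, and hence $V$, is of type $\ell$.
Suppose that $h_1$ is of type $\ell'\ne\ell$. In the identity
$h_1\cdot V=h_2\cdot V$ the right-hand side does not depend on $\sx_{\ell'}$,
and the left-hand side vanishes for $\sx_{\ell'}=0$. Hence $h_1\cdot V=0$, which
contradicts \eqref{eq:gen2}.

Therefore $h_1,h_2,h_3\in\{0,\xi_\ell,\zeta_\ell,\xi_\ell+\zeta_\ell\}$ for a
single $\ell$. Write $U=j\xi_\ell+m\zeta_\ell$ and
$V=j'\xi_\ell+m'\zeta_\ell$. Then $jj'|\xi_\ell|^2+mm'|\zeta_\ell|^2=0$, and
comparing degrees gives $jj'=mm'=0$. So one of $U,V$ is $\pm\xi_\ell$ and the
other is $\pm\zeta_\ell$. In particular the $h_j$ are distinct, and at most one
of them vanishes. If none does, $(iii)$ holds. If $h_j=0$, write $n_j=\ell+e$.
For $j=1,2,3$ the second identity in \eqref{eq:evenodd} reads $e\cdot V=0$,
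$e\cdot(U+V)=0$, $e\cdot U=0$, respectively. By \eqref{eq:gen1} we get $e=0$,
and $(iii)$ holds again.
\end{proof}

We now specialize the indeterminates. Number them in any order by
$j=1,\dots,2d|\Lambda|$. For a polynomial $f$ and $N\in\mathbb N$, let $f(N)$ be
the value of $f$ when the $j$-th indeterminate equals $N^{7^j}$. Distinct
monomials of degree at most six are mapped to distinct powers of $N$, so that
\begin{equation}\label{eq:kron}
 |f(N)|\to\infty\qquad\text{if $f$ is nonconstant and $\deg f\le6$.}
\end{equation}
This applies to $\Omega$ for every nonresonant triple in $S^3$. It also shows
that the points $n(N)$, $n\in\cP$, tend to infinity and are distinct for large
$N$. We only consider such $N$, and we set
\[
 K_N=\{n(N):n\in\cP\}\subset\Z^d .
\]

Let $B_n$, $n\in\cP$, be independent complex Brownian motions, and let $B_n=0$
for $n\notin\cP$. We identify $u_0\in\A$ with the element of $\ell^1(G)$ which
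equals $(\hat u_0)_n$ for $n\in\Z^d$ and vanishes elsewhere. In $\ell^1(G)$ we
consider
\begin{equation}\label{eq:lift}
 w^N_n(t)=(u_0)_n+\sigma B_n(t)+i\kappa\int_0^t\sum_{n_1-n_2+n_3=n}
 e^{ir\Omega(N)}\,w^N_{n_1}\overline{w^N_{n_2}}w^N_{n_3}\,dr
\end{equation}
and the \emph{resonant system}
\begin{equation}\label{eq:ressys}
 w_n(t)=(u_0)_n+\sigma B_n(t)+i\kappa\int_0^t
 \sum_{\substack{n_1-n_2+n_3=n\\ \text{resonant}}}
 e^{ir\Omega}\,w_{n_1}\overline{w_{n_2}}w_{n_3}\,dr,
\end{equation}
where $\Omega=\Omega(n_1,n_2,n_3)$. Lemma \ref{lem:app} applies to both
equations with $C_0=3$. By Lemma \ref{lem:res}, equation \eqref{eq:ressys} can
be solved in the closed subspace $\ell^1(S)$. By uniqueness, $w$ is supported
in $S$.

\begin{thm}[High-frequency limit]\label{thm:limit}
Fix $\Lambda$, $\sigma$ and $T$.
\begin{enumerate}
\item[$(i)$] As long as $w^N$ exists, the process
\[
 u(t)=\sum_{n\in G}e^{-it|n(N)|^2}w^N_n(t)\,e_{n(N)}
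\]
solves \eqref{eq:nls} in $\A$ for a noise \eqref{eq:noise} with $K=K_N$.
\item[$(ii)$] Fix a path of $B$ such that the solution $w$ to \eqref{eq:ressys}
with datum $u_0$ exists on $[0,T]$. Let $N_j\to\infty$ and $u_0^j\to u_0$ in
$\A$. Then, for large $j$, the solution $w^{N_j}$ to \eqref{eq:lift} with datum
$u_0^j$ exists on $[0,T]$, and $w^{N_j}\to w$ in $C([0,T];\ell^1(G))$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ For $n\in\cP$ set $\beta_{n(N)}=\int_0^\cdot e^{-ir|n(N)|^2}dB_n(r)$. By
$(R)$ these are independent complex Brownian motions, and
\begin{equation}\label{eq:z}
 e^{-it\Delta}z(t)=\sigma\sum_{n\in\cP}B_n(t)e_{n(N)} .
\end{equation}
The map $n\mapsto n(N)$ is a group homomorphism, and $\Omega(N)$ depends only on
the values $n_j(N)$. Summing \eqref{eq:lift} over all $n$ with $n(N)=k$
therefore gives the $k$-th Fourier coefficient of the equation for
$e^{-it\Delta}u(t)$. All sums converge absolutely.

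$(ii)$ The function $w$ satisfies \eqref{eq:lift}, with $N=N_j$ and datum
$u_0^j$, up to an error whose norm on $[0,T]$ is at most
\[
 \|u_0^j-u_0\|_{\A}+\sum_{\substack{(n_1,n_2,n_3)\in S^3\\ \text{nonresonant}}}
 \ \sup_{t\le T}\Big|\int_0^te^{ir\Omega(N_j)}
 w_{n_1}\overline{w_{n_2}}w_{n_3}\,dr\Big| .
\]
For continuous $g$ we have $\sup_{t\le T}|\int_0^te^{i\lambda r}g(r)dr|\to0$ as
$|\lambda|\to\infty$, as one sees by approximating $g$ with $C^1$ functions. By
\eqref{eq:kron}, each term of the sum thus tends to zero. The terms are bounded
by $\int_0^T|w_{n_1}w_{n_2}w_{n_3}|dr$, and these bounds add up to at most
$T\sup_t\|w(t)\|_{\ell^1}^3$. By dominated convergence the error tends to zero.
The assertion follows from Lemma \ref{lem:app} $(ii)$.
\end{proof}

\section{Fast oscillations in the resonant system}\label{sec:osc}

In this section we fix $\Lambda$, $T>0$, $\rho>1$ and $L>0$, and we consider
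the solution $w$ to \eqref{eq:ressys} for $\sigma\ge1$ and
$\|u_0\|_{\A}\le\rho-1$. Constants $C$ may depend on $\Lambda,T,\rho,L$ and
change from line to line, but they never depend on $\sigma$ or $u_0$.

The triples in case $(i)$ of Lemma \ref{lem:res} contribute
$(2\|w\|_{\ell^2}^2-|w_n|^2)w_n$ to the sum in \eqref{eq:ressys}. The first part
of this expression is a rotation common to all modes. To remove it, let
$\Theta(t)=2\kappa\int_0^t\|w\|_{\ell^2}^2dr$ and define, for $k\in\Z^d$ and
$\ell\in\Lambda$,
\begin{gather*}
 v_k=e^{-i\Theta}w_k,\qquad a_\ell=v_\ell,\qquad c_\ell=e^{-i\Theta}w_{\bc_\ell},\\
 P_\ell=\sigma^{-1}e^{-i\Theta}w_{\bp_\ell},\qquad
 Q_\ell=\sigma^{-1}e^{-i\Theta}w_{\bq_\ell}.
\end{gather*}
Further, let
\[
 m_\ell=|a_\ell|^2+|c_\ell|^2,\qquad Y_0=\sum_{\ell\in\Lambda}\sqrt{m_\ell},\qquad
 Y_1=\sum_{k\in\Z^d\setminus\Lambda}|v_k|,\qquad Y=Y_0+Y_1 .
\]
Then $Y(0)=\|u_0\|_{\A}$ and $P_\ell(0)=Q_\ell(0)=0$. We introduce the stopping
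time
\[
 \vartheta=T\wedge\inf\Big\{t\ge0:\ Y(t)\ge\rho\ \text{ or }\
 \max_{\ell\in\Lambda}\big(|P_\ell(t)|\vee|Q_\ell(t)|\big)\ge L\Big\}.
\]
Before $\vartheta$ we have $\|w\|_{\ell^1}\le\sqrt2\rho+2|\Lambda|\sigma L$, so
$w$ exists on the closed interval $[0,\vartheta]$. By Lemma \ref{lem:res}, on
this interval
\begin{equation}\label{eq:sys}
\begin{aligned}
 \dot v_k&=i\kappa\big(F_k(t,v)-|v_k|^2v_k\big),&&k\notin\Lambda,\\
 \dot a_\ell&=i\kappa\big(F_\ell(t,v)-|a_\ell|^2a_\ell
   +2\sigma^2c_\ell Q_\ell\bar P_\ell\big),\\
 \dot c_\ell&=i\kappa\big(-|c_\ell|^2c_\ell+2\sigma^2a_\ell P_\ell\bar Q_\ell\big),\\
 dP_\ell&=i\kappa\big(-\sigma^2|P_\ell|^2P_\ell+2\bar a_\ell c_\ell Q_\ell\big)dt+db_\ell,\\
 dQ_\ell&=i\kappa\big(-\sigma^2|Q_\ell|^2Q_\ell+2a_\ell\bar c_\ell P_\ell\big)dt+db'_\ell .
\end{aligned}
\end{equation}
Here
\[
 F_k(t,v)=\sum_{\substack{k_1,k_2,k_3\in\Z^d,\ k_1-k_2+k_3=k\\ k_2\notin\{k_1,k_3\}}}
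 e^{it\Omega(k_1,k_2,k_3)}v_{k_1}\bar v_{k_2}v_{k_3},
\]
and $b_\ell,b_\ell'$ are the integrals of $e^{-i\Theta(r\wedge\vartheta)}$ with
respect to $B_{\bp_\ell},B_{\bq_\ell}$. By $(R)$ they are independent complex
Brownian motions. On $[0,\vartheta]$ we have $\sum_k|v_k|\le\rho$ and
$\sum_k|F_k|\le\rho^3$. The two terms of order $\sigma^2$ cancel in the
derivative of $m_\ell$, since
$\re\big(i\bar a_\ell c_\ell Q_\ell\bar P_\ell
+i\bar c_\ell a_\ell P_\ell\bar Q_\ell\big)=0$. Hence
\begin{equation}\label{eq:mass}
 \dot m_\ell=2\kappa\re\big(i\bar a_\ell F_\ell(t,v)\big).
\end{equation}

We first compare the forced amplitudes with Brownian motions. Let
$\alpha_\ell=|P_\ell|^2$, $\gamma_\ell=|Q_\ell|^2$ and
$A=(\alpha_\ell,\gamma_\ell)_{\ell\in\Lambda}\in\R^{2|\Lambda|}$. Let $A^*(t)$ be
the vector of the squared moduli of $2|\Lambda|$ independent complex Brownian
motions at time $t$.

\begin{lem}[Forced amplitudes]\label{lem:pump}
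\leavevmode
\begin{enumerate}
\item[$(i)$] For each $\ve>0$ there is $L=L(\Lambda,T,\rho,\ve)$ such that, for
all $\sigma$ and $u_0$,
\[
 \P\Big(\max_{\ell}\big(|P_\ell(\vartheta)|\vee|Q_\ell(\vartheta)|\big)\ge L\Big)\le\ve .
\]
\item[$(ii)$] For every bounded Borel function $\varphi\ge0$ and $t\le T$,
\[
 \E\big[1_{\{t<\vartheta\}}\varphi(A(t))\big]\le C\big(\E\,\varphi(A^*(t))^2\big)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde P_\ell=\exp(i\kappa\sigma^2\int_0^\cdot\alpha_\ell\,dr)P_\ell$ and
$\tilde Q_\ell=\exp(i\kappa\sigma^2\int_0^\cdot\gamma_\ell\,dr)Q_\ell$. Since
$2|a_\ell c_\ell|\le m_\ell\le\rho^2$, on $[0,\vartheta]$ we have
\begin{equation}\label{eq:tilde}
 d\tilde P_\ell=\lambda_\ell\,dt+d\tilde b_\ell,\quad
 d\tilde Q_\ell=\lambda'_\ell\,dt+d\tilde b'_\ell,\quad
 |\lambda_\ell|\le\rho^2|Q_\ell|,\quad|\lambda'_\ell|\le\rho^2|P_\ell| .
\end{equation}
If we stop the phases at $\vartheta$, then $\tilde b_\ell,\tilde b_\ell'$ are
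defined for all times, and by $(R)$ they are independent complex Brownian
motions.

$(i)$ Gronwall's lemma gives
\[
 \sup_{t\le\vartheta}\big(|P_\ell|+|Q_\ell|\big)
 \le e^{\rho^2T}\sup_{t\le T}\big(|\tilde b_\ell|+|\tilde b'_\ell|\big)
 \qquad\text{for all }\ell\in\Lambda.
\]
The law of the right-hand side does not depend on $L$, $\sigma$ or $u_0$, which
proves the claim.

$(ii)$ Extend $\tilde P_\ell,\tilde Q_\ell$ to $[0,T]$ by \eqref{eq:tilde}, with
$\lambda_\ell=\lambda_\ell'=0$ after $\vartheta$. The drifts are bounded by
$\rho^2L$. By Girsanov's theorem there is an equivalent measure $\P^*$ under
which these processes are independent complex Brownian motions, and
$\E^*(d\P/d\P^*)^2\le\exp(2|\Lambda|\rho^4L^2T)$. Since
$|\tilde P_\ell|=|P_\ell|$ and $|\tilde Q_\ell|=|Q_\ell|$ before $\vartheta$, the
claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The next theorem shows that the nontrivial interactions among the modes in
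$\Lambda$ average out.

\begin{thm}[Decoupling]\label{thm:osc}
Let $\omega\in\R$ and let $\Pi$ be one of the products
\[
 a_{\ell_1}\bar a_{\ell_2}a_{\ell_3}\quad\text{with }\ell_2\notin\{\ell_1,\ell_3\},
 \qquad
 a_{\ell_1}\bar a_{\ell_2}a_{\ell_3}\bar a_{\ell_4}\quad\text{with }
 \ell_2,\ell_4\notin\{\ell_1,\ell_3\},
\]
where $\ell_j\in\Lambda$. Then
\[
 \lim_{\sigma\to\infty}\ \sup_{\|u_0\|_{\A}\le\rho-1}
 \E\sup_{t\le\vartheta}\Big|\int_0^te^{i\omega r}\Pi(r)\,dr\Big|=0 .
\]
\end{thm}

\begin{proof}
We write $O(1)$ for a stochastic differential on $[0,\vartheta]$ which is a
linear combination of $dt$ and of the differentials of the real and imaginary
parts of $b_\ell,b_\ell'$, with progressively measurable coefficients bounded
independently of $\sigma$ and $u_0$. If $dU=O(1)$, then
$\E\sup_{t\le\vartheta}|U(t)-U(0)|\le C$ by Doob's inequality.

\emph{Step 1: a linear system for each mode.} Let
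$g_\ell=c_\ell Q_\ell\bar P_\ell$. Since $b_\ell$ and $b_\ell'$ are independent,
\eqref{eq:sys} and It\^o's formula give (we omit the index $\ell$)
\begin{align*}
 dg={}&i\kappa\sigma^2\big(2\alpha\gamma\,a+(\alpha-\gamma)g\big)dt
 +i\kappa|c|^2\big(2(\alpha-\gamma)a-g\big)dt+c\bar P\,db'+cQ\,d\bar b .
\end{align*}
Thus the vector $Z_\ell=(a_\ell,g_\ell)^{\mathsf T}$ satisfies
\begin{equation}\label{eq:Z}
 dZ_\ell=i\kappa\sigma^2H(\alpha_\ell,\gamma_\ell)Z_\ell\,dt+O(1),\qquad
 H(\alpha,\gamma)=\begin{pmatrix}0&2\\2\alpha\gamma&\alpha-\gamma\end{pmatrix}.
\end{equation}
The terms of order $\sigma^2$ in the equations for $P_\ell,Q_\ell$ are pure
rotations, and therefore
\begin{equation}\label{eq:A}
 dA=O(1).
\end{equation}

\emph{Step 2: products.} Let $J\in\{3,4\}$ be the number of factors of $\Pi$, and
let $X$ be $Z_{\ell_1}\otimes\bar Z_{\ell_2}\otimes Z_{\ell_3}$ or
$Z_{\ell_1}\otimes\bar Z_{\ell_2}\otimes Z_{\ell_3}\otimes\bar Z_{\ell_4}$,
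respectively. The first component of $X$ is $\Pi$, and $|X|\le C$ on
$[0,\vartheta]$. The matrix $H$ is real, and the It\^o corrections in the
product rule are $O(1)$. Hence \eqref{eq:Z} yields
\begin{equation}\label{eq:X}
 dX=i\kappa\sigma^2\bH(A)X\,dt+O(1),
\end{equation}
where
\[
 \bH(A)=\sum_{j=1}^J(-1)^{j+1}\,
 I\otimes\dots\otimes H(\alpha_{\ell_j},\gamma_{\ell_j})\otimes\dots\otimes I
\]
and $H$ stands in the $j$-th position.

We claim that the real polynomial $D(A)=\det\bH(A)$ is not identically zero. The
eigenvalues of $\bH(A)$ are the sums $\sum_j(-1)^{j+1}\mu_j$, where $\mu_j$ is
an eigenvalue of $H(\alpha_{\ell_j},\gamma_{\ell_j})$. Take
$(\alpha_{\ell_1},\gamma_{\ell_1})=(2,1)$ and set all other coordinates of $A$ to
zero. The matrix $H(0,0)$ is nilpotent, and $H(2,1)$ has the eigenvalues
$\mu_\pm=(1\pm\sqrt{33})/2$. By assumption, $\ell_1$ occurs only in the position
$j=1$ and possibly in the position $j=3$. So the eigenvalues of $\bH(A)$ are
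$\mu_\pm$ if $\ell_3\ne\ell_1$, and they are $2\mu_\pm$ and $\mu_++\mu_-=1$ if
$\ell_3=\ell_1$. None of them is zero, which proves the claim.

For $t>0$ the vector $A^*(t)$ has a Lebesgue density. Consequently,
\begin{equation}\label{eq:nonzero}
 D(A^*(t))\ne0\qquad\text{almost surely.}
\end{equation}

\emph{Step 3: integration by parts.} For $\eta>0$ define the smooth functions
\[
 \chi_\eta=\frac{D^2}{D^2+\eta},\qquad \Gamma_\eta=\frac{D}{D^2+\eta}\adj\bH,
\]
so that $\Gamma_\eta\bH=\chi_\eta I$. On $[0,\vartheta]$ the process $A$ stays in
$[0,L^2]^{2|\Lambda|}$. By \eqref{eq:A}, \eqref{eq:X} and It\^o's formula,
\[
 d\big(e^{i\omega t}\Gamma_\eta(A)X\big)
 =i\kappa\sigma^2e^{i\omega t}\chi_\eta(A)X\,dt+O(1),
\]
where the bounds in $O(1)$ now also depend on $\eta$ and $\omega$. The process
on the left is bounded independently of $\sigma$ and $u_0$. It follows that
\[
 \E\sup_{t\le\vartheta}\Big|\int_0^te^{i\omega r}\chi_\eta(A)X\,dr\Big|
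 \le\frac{C_{\eta,\omega}}{\sigma^2}.
\]
On the other hand, Lemma \ref{lem:pump} $(ii)$ gives
\[
 \E\int_0^\vartheta\big(1-\chi_\eta(A)\big)|X|\,dr
 \le C\int_0^T\Big(\E\big(1-\chi_\eta(A^*(r))\big)^2\Big)^{1/2}dr .
\]
The right-hand side does not depend on $\sigma$ or $u_0$. By \eqref{eq:nonzero}
and dominated convergence it tends to zero as $\eta\to0$. We conclude by letting
first $\sigma\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Absence of blow-up}\label{sec:main}

We can now state the main result. In addition to the absence of blow-up, it
shows that the part of the solution outside the forced modes stays of the size
of the initial datum, however large the noise is.

\begin{thm}\label{thm:main}
Let $d\ge2$, $s>d/2$, $\kappa\in\{1,-1\}$, $R,T>0$ and $\ve\in(0,1)$. There are
$\sigma>0$ and $J_0\in\mathbb N$ with the following property. For every $N_0>0$
there are a set $K\subset\{k\in\Z^d:|k|\ge N_0\}$ with $|K|=J_0$ and a constant
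$M$ such that, for each $u_0$ with $\|u_0\|_{H^s}\le R$, the solution to
\eqref{eq:nls}, \eqref{eq:noise} satisfies the following with probability at
least $1-\ve$:
\begin{enumerate}
\item[$(i)$] $\tau(u_0)>T$ and $\sup_{t\le T}\|u(t)\|_{H^s}\le M$;
\item[$(ii)$] $\displaystyle\sup_{t\le T}\sum_{k\notin K}|\hat u_k(t)|
\le\sqrt2\,\|u_0\|_{\A}+\ve$.
\end{enumerate}
\end{thm}

We begin with the corresponding statement for the resonant system.

\begin{prop}[No blow-up for the resonant system]\label{prop:res}
Let $\mathcal B\subset\A$ be compact, $T>0$ and $\ve\in(0,1)$. There are
$\Lambda$, $\sigma$ and $L$ such that, for each $u_0\in\mathcal B$, with
probability at least $1-\ve$ the solution $w$ to \eqref{eq:ressys} exists on
$[0,T]$ and satisfies there
\[
 \sum_{n\notin\cP}|w_n(t)|\le\sqrt2\,\|u_0\|_{\A}+\ve,\qquad
 \max_{n\in\cP}|w_n(t)|\le\sigma L .
\]
\end{prop}

\begin{proof}
We choose the parameters in the order $\rho,\delta,\Lambda,L,\sigma$. Let
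$\rho=2+\sup_{\mathcal B}\|u_0\|_{\A}$, and take $\delta\in(0,1)$ with
\begin{equation}\label{eq:delta}
 2\delta+2\delta(1+3\rho^2T)e^{4\rho^2T}\le\ve/2 .
\end{equation}
By compactness there is a finite nonempty $\Lambda$ such that
$Y_1(0)\le\delta$ for all $u_0\in\mathcal B$. Set $\nu=\delta/|\Lambda|$, and
take $L$ from Lemma \ref{lem:pump} $(i)$ with $\ve/2$ in place of $\ve$.

Decompose $F_k=F_k^0+F_k^1$, where $F_k^0$ consists of the terms with
$k_1,k_2,k_3\in\Lambda$. Each term of $F_k^1$ has a factor with index outside
$\Lambda$, and so
\begin{equation}\label{eq:F1}
 \sum_{k\in\Z^d}|F^1_k|\le3\rho^2Y_1\qquad\text{on }[0,\vartheta].
\end{equation}
Define
\[
 \mathcal I=\sum_{k\notin\Lambda}\sup_{t\le\vartheta}\Big|\int_0^tF_k^0\,dr\Big|
 +\sum_{\ell\in\Lambda}\sup_{t\le\vartheta}\Big|\int_0^t\bar a_\ell F_\ell^0\,dr\Big| .
\]
The conditions $k_1-k_2+k_3=\ell$ and $k_2\notin\{k_1,k_3\}$ imply
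$\ell\notin\{k_1,k_3\}$. Hence $\mathcal I$ is bounded by a finite sum of
quantities of the kind treated in Theorem \ref{thm:osc}. By Markov's inequality
we can fix $\sigma$ such that $\P(\mathcal I>\nu^2)\le\ve/2$ for all
$u_0\in\mathcal B$. From now on we argue on the event $\{\mathcal I\le\nu^2\}$
and for $t\le\vartheta$.

The first equation in \eqref{eq:sys}, together with \eqref{eq:F1}, gives
\[
 Y_1(t)\le\delta+\nu^2+4\rho^2\int_0^tY_1\,dr .
\]
Since $\nu^2\le\delta$, Gronwall's lemma yields
\begin{equation}\label{eq:Y1}
 Y_1(t)\le2\delta e^{4\rho^2T}.
\end{equation}

For $\ell\in\Lambda$ let
\[
 \tilde m_\ell(t)=m_\ell(t)+4\nu^2-2\kappa\re\int_0^ti\bar a_\ell F^0_\ell\,dr .
\]
Then $\tilde m_\ell\ge m_\ell+2\nu^2>0$. By \eqref{eq:mass} we have
$|\frac{d}{dt}\tilde m_\ell|\le2|a_\ell||F^1_\ell|
\le2\sqrt{\tilde m_\ell}\,|F_\ell^1|$. As $c_\ell(0)=0$, this implies
\[
 \sqrt{m_\ell(t)}\le\sqrt{\tilde m_\ell(t)}\le|a_\ell(0)|+2\nu+\int_0^t|F_\ell^1|\,dr .
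\]
We sum over $\ell$ and use \eqref{eq:F1}, \eqref{eq:Y1} and \eqref{eq:delta} to
obtain
\[
 Y(t)\le\|u_0\|_{\A}+2\delta+2\delta(1+3\rho^2T)e^{4\rho^2T}
 \le\|u_0\|_{\A}+\ve/2<\rho .
\]
Thus $Y$ does not reach the level $\rho$ on $[0,\vartheta]$. Outside a further
event of probability at most $\ve/2$, none of $|P_\ell|,|Q_\ell|$ reaches the
level $L$ either, and then $\vartheta=T$. It remains to note that
$\sum_{n\notin\cP}|w_n|\le\sqrt2\,Y$, because
$|a_\ell|+|c_\ell|\le\sqrt{2m_\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\mathcal B=\{\|u_0\|_{H^s}\le R\}$ is compact in $\A$. Let
$\Lambda,\sigma,L$ be given by Proposition \ref{prop:res} with $\ve/3$ in place
of $\ve$, and let $J_0=2|\Lambda|$. Denote by $E_N(u_0)$ the event that the
solution $w^N$ to \eqref{eq:lift} exists on $[0,T]$ and satisfies there
\[
 \sum_{n\notin\cP}|w^N_n(t)|\le\sqrt2\,\|u_0\|_{\A}+\ve,\qquad
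 \max_{n\in\cP}|w^N_n(t)|\le\sigma L+1 .
\]
We claim that, for all sufficiently large $N$,
\begin{equation}\label{eq:EN}
 \P(E_N(u_0))\ge1-\ve/2\qquad\text{for all }u_0\in\mathcal B .
\end{equation}
Otherwise there are $N_j\to\infty$ and $u_0^j\in\mathcal B$ with
$\P(E_{N_j}(u_0^j))<1-\ve/2$. By compactness we may assume that
$u_0^j\to u_0\in\mathcal B$ in $\A$. By Theorem \ref{thm:limit} $(ii)$, every
path for which the conclusion of Proposition \ref{prop:res} holds for $u_0$
belongs to $E_{N_j}(u_0^j)$ for all large $j$. Fatou's lemma gives
$\liminf_j\P(E_{N_j}(u_0^j))\ge1-\ve/3$, a contradiction.

Fix $N$ so large that \eqref{eq:EN} holds and $K=K_N\subset\{|k|\ge N_0\}$, and
let $u$ be as in Theorem \ref{thm:limit} $(i)$. If $n(N)\notin K$, then
$n\notin\cP$. Hence $(ii)$ holds on $E_N(u_0)$. On the same event,
$\sup_{t\le T}\|u(t)\|_{\A}\le\sup_{t\le T}\|w^N(t)\|_{\ell^1}$ is bounded by a
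deterministic constant which does not depend on $u_0\in\mathcal B$. By
\eqref{eq:z}, $\sup_{t\le T}\|z(t)\|_{H^s}$ is bounded by another such constant
outside an event of probability at most $\ve/2$. Now $(i)$ follows from
\eqref{eq:persist}.
\end{proof}

\begin{cor}[Global solutions]\label{cor:global}
Let $R>0$ and $\ve\in(0,1)$. There are finite sets $K_j\subset\Z^d$ and
constants $\sigma_j>0$, $j\ge0$, such that for the noise
\[
 dW_t=\sigma_j\sum_{k\in K_j}e_k\,d\beta_k(t),\qquad t\in[j,j+1),
\]
we have $\P(\tau(u_0)=\infty)\ge1-\ve$ whenever $\|u_0\|_{H^s}\le R$.
\end{cor}

\begin{proof}
Let $R_0=R$. Given $R_j$, apply Theorem \ref{thm:main} with radius $R_j$, time
$1$ and error $2^{-j-1}\ve$. This yields $K_j$, $\sigma_j$ and a bound
$R_{j+1}:=M$. The increments of the noise after time $j$ are independent of the
solution up to time $j$. So, conditionally on $\tau(u_0)>j$ and
$\|u(j)\|_{H^s}\le R_j$, we have $\tau(u_0)>j+1$ and
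$\|u(j+1)\|_{H^s}\le R_{j+1}$ with probability at least $1-2^{-j-1}\ve$. Summing
the errors proves the claim.
\end{proof}

\begin{rem}
(1) The noise in Theorem \ref{thm:main} can be taken arbitrarily small in every
Sobolev space of negative order, since
$\E\|W_1\|_{H^{-r}}^2\le2\sigma^2J_0N_0^{-2r}$ for $r>0$.

(2) It can also be taken nondegenerate. Let $W'$ be an independent $H^s$-valued
Wiener process, for instance one acting on all Fourier modes, and replace $W$ by
$W+\mu W'$. This changes the equation for $e^{-it\Delta}u$ by the term
$\mu\int_0^te^{-ir\Delta}dW'_r$, which tends to zero in $C([0,T];H^s)$ as
$\mu\to0$. The bound $M$ does not depend on $u_0$. So Lemma \ref{lem:app} $(ii)$
shows that, for all small $\mu$, $\P(\tau(u_0)>T)\ge1-2\ve$ on the whole ball.

(3) The noise depends on $R$, $T$ and $\ve$, and the exceptional event depends
on $u_0$. We do not claim global existence for a noise with time-independent
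covariance. The proof uses the exact resonances of the square torus and the
cubic form of the nonlinearity. It does not cover $\R^d$ or higher powers.
\end{rem}

\section{Examples}\label{sec:ex}

We apply the results to two equations whose deterministic versions are known to
blow up.

\subsection{Focusing equations}
For $\kappa=1$, equation \eqref{eq:nls} is mass-critical for $d=2$,
intercritical for $d=3$, energy-critical for $d=4$ and energy-supercritical for
$d\ge5$.

\begin{example}
Let $\kappa=1$, $d\ge2$, and let $\phi\ne0$ be a smooth real function on $\T^d$
which is odd in each variable. For $W=0$ and large $\lambda$, the solution with
datum $\lambda\phi$ blows up before the time $C/\lambda$. For any $T$ and $\ve$
there is a noise \eqref{eq:noise} for which the solution with the same datum
exists on $[0,T]$ with probability at least $1-\ve$.
\end{example}

\begin{proof}
The second statement is Theorem \ref{thm:main}. The first is the virial argument
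of Kavian \cite{K87}, which we recall. The deterministic solution stays smooth
and odd in each variable, so it vanishes on the boundary of the cube
$\mathcal O=(0,\pi)^d$. Let $x_0$ be the center of $\mathcal O$, let $n$ be the
outer normal, and let $V(t)=\int_{\mathcal O}|x-x_0|^2|u|^2dx$. The energy
$\mathcal E=\int_{\mathcal O}(\frac12|\nabla u|^2-\frac14|u|^4)\,dx$ is conserved, and
\[
 V''=8\int_{\mathcal O}|\nabla u|^2-2d\int_{\mathcal O}|u|^4
 -4\int_{\partial\mathcal O}|\partial_nu|^2\,(x-x_0)\cdot n\le16\,\mathcal E .
\]
We have $V(0)=C\lambda^2$, $V'(0)=0$, and $\mathcal E\le-c\lambda^4$ for large
$\lambda$. Since $V\ge0$, the lifespan is at most $C/\lambda$.
\end{proof}

\subsection{Supercritical defocusing equations}
For $\kappa=-1$ and $d\ge5$ the conservation laws do not control the solution.

\begin{example}
For $\kappa=-1$ and $d=8$, Cao-Labora, G\'omez-Serrano, Shi and Staffilani
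\cite{CGSS24} construct smooth periodic data whose deterministic solutions blow
up in finite time. By Theorem \ref{thm:main}, a noise \eqref{eq:noise} postpones
this blow-up beyond any given time with probability at least $1-\ve$. By
Corollary \ref{cor:global}, an additive noise with piecewise constant covariance
removes it with the same probability.
\end{example}

\appendix

\section{Integral equations with cubic nonlinearity}\label{app}

Let $E$ be a separable Banach space and let $f:[0,\infty)\times E\to E$ be
continuous. Assume that $f(t,0)=0$ and that, for all $r>0$,
\[
 \|f(t,v)-f(t,w)\|\le C_0r^2\|v-w\|\qquad\text{if }\|v\|,\|w\|\le r .
\]
For $g\in C([0,\infty);E)$ we consider
\begin{equation}\label{eq:int}
 w(t)=g(t)+\int_0^tf(r,w(r))\,dr .
\end{equation}

\begin{lem}\label{lem:app}
\leavevmode
\begin{enumerate}
\item[$(i)$] Equation \eqref{eq:int} has a unique maximal continuous solution,
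defined on an interval $[0,\tau)$. If $\tau<\infty$, then $\|w\|$ is unbounded
on $[0,\tau)$. If $g$ is an adapted process, then $\tau$ is a stopping time and
$w$ is adapted.
\item[$(ii)$] Let $\tilde w\in C([0,T];E)$ satisfy $\|\tilde w(t)\|\le M$ and
\[
 \Big\|\tilde w(t)-g(t)-\int_0^tf(r,\tilde w(r))\,dr\Big\|\le\delta,\qquad t\le T .
\]
If $\delta':=\delta e^{C_0(M+1)^2T}<1$, then $\tau>T$ and
$\sup_{t\le T}\|w(t)-\tilde w(t)\|\le\delta'$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ This is the usual Picard iteration, whose iterates are measurable and
non-anticipating functions of $g$.

$(ii)$ We have $\|w(0)-\tilde w(0)\|\le\delta<1$. On any interval
$[0,t]\subset[0,T]\cap[0,\tau)$ on which $\|w-\tilde w\|\le1$, Gronwall's lemma
gives $\|w-\tilde w\|\le\delta'<1$. By continuity this bound holds on all of
$[0,T]\cap[0,\tau)$, and then $\tau>T$ by $(i)$.
\end{proof}

\end{document}
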